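\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\DeclareMathOperator{\ex}{ex}

\begin{document}
\title{A short proof of the Tur\'an bound for Berge trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a tree with $k$ edges, other than the star. Gy\H{o}ri, Salia, Tompkins and Zamora proved that for $r\ge k(k-2)$, an $r$-uniform hypergraph on $n$ vertices with no Berge copy of $T$ has at most $\frac{n(k-1)}{r+1}$ hyperedges, and they found all cases of equality. We give a short, self-contained proof of their theorem and of its analogue for multi-hypergraphs. It consists of one greedy embedding and a count in which every vertex shares a unit of weight equally among its hyperedges. The proof needs only $r\ge q(k-1)-1$, where $q\le k-1$ is the number of vertices of $T$ that are not leaves.
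\end{abstract}

\section{Background}

The extremal theory of trees begins with the following result on paths.

\begin{theorem}[Erd\H{o}s, Gallai~\cite{EG}]
A graph on $n$ vertices with more than $\frac{(k-1)n}{2}$ edges contains a path with $k$ edges.
\end{theorem}

The Erd\H{o}s--S\'os conjecture asserts that the path may be replaced by any tree with $k$ edges. It was proved in 2026 by GPT-6 Astra; see Riordan and Scott~\cite{RS} for a simplified proof and the extremal graphs. This note concerns the corresponding question for hypergraphs whose uniformity is large compared with $k$.

We write $V(\h)$ and $E(\h)$ for the sets of vertices and hyperedges of $\h$, and $e(\h)=\abs{E(\h)}$. In a multi-hypergraph, repeated hyperedges count as distinct members of $E(\h)$. A hypergraph with no repeated hyperedge is \emph{simple}.

\begin{definition}
A multi-hypergraph contains a \emph{Berge copy} of a graph $G$ if one can assign distinct vertices to the vertices of $G$, and distinct hyperedges to the edges of $G$, so that the hyperedge assigned to each edge $ab$ contains the vertices assigned to $a$ and $b$.
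\end{definition}

\begin{definition}
The \emph{Tur\'an number} $\ex_r(n,\B G)$ is the largest value of $e(\h)$ over simple $r$-uniform hypergraphs $\h$ on $n$ vertices with no Berge copy of $G$. Allowing repeated hyperedges gives $\ex_r^{multi}(n,\B G)$.
\end{definition}

For Berge paths, the answer depends on how the length compares with the uniformity.

\begin{theorem}[Gy\H{o}ri, Katona, Lemons~\cite{GKL}]
Let $P_k$ be the path with $k$ edges. Then $\ex_r(n,\B P_k)$ is at most $\frac nk\binom kr$ when $k>r+1>3$, and at most $\frac{n(k-1)}{r+1}$ when $r\ge k>2$.
\end{theorem}

Davoodi, Gy\H{o}ri, Methuku and Tompkins~\cite{DGMT} extended the first bound to $k=r+1$. Other notions of a hypergraph tree have also been studied. F\"uredi~\cite{Fur} treated linear trees, and Kalai's conjecture on tight trees has now been proved by GPT-6 Astra, as reported by Mubayi and Verstra\"ete~\cite{MV}.

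For Berge trees with $k>r+1$, Gerbner, Methuku and Palmer~\cite{GMP} derived the bound $\frac nk\binom kr$ from the Erd\H{o}s--S\'os conjecture. For $r\ge k(k-2)$, Gy\H{o}ri, Salia, Tompkins and Zamora~\cite{GSTZ} proved the bound $\frac{n(k-1)}{r+1}$ for every tree other than the star, and described the extremal hypergraphs. We reprove their theorem, without using any of the results above.

Several ideas in our proof come from~\cite{GSTZ}: passing to a part of the hypergraph with degrees at least $k-1$, finding clusters of $k-1$ hyperedges there, choosing the root of the tree as in Claim~\ref{root}, and saving a pendant edge for the end of a greedy embedding. Our Lemma~\ref{clusters} does the work of their Claims~2 and~3 and Lemma~3 with a single embedding procedure.

The main difference is in the counting. The proof in~\cite{GSTZ} uses induction on $n$, together with a chain of inequalities showing that the average degree of the incidence graph does not drop when all clusters are removed. We use instead the standard device of weighting by reciprocal degrees. Each cluster can then be estimated on its own, and the extremal hypergraphs are read off from that estimate.

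\section{Main Results}

A vertex of a tree is \emph{inner} if it is not a leaf. A tree with $k$ edges that is not a star has $k\ge3$, and its number $q$ of inner vertices satisfies $2\le q\le k-1$. We state the result for multi-hypergraphs first.

\begin{theorem}\label{multi}
Let $T$ be a tree with $k$ edges and $q$ inner vertices, and let $r\ge\max\{k+1,(q-1)(k-1)\}$. Then
\[
\ex_r^{multi}(n,\B T)\le\frac{n(k-1)}{r}.
\]
If $T$ is not a star, the multi-hypergraphs attaining this bound are those formed by $n/r$ disjoint hyperedges, each taken $k-1$ times. If $T$ is a star, they are the $(k-1)$-regular ones.
\end{theorem}

In~\cite{GSTZ} the bound is proved for $r\ge(k-1)(k-2)$, and the extremal examples are found for $r>(k-1)(k-2)$. The condition $r\ge k+1$ follows from theirs when $k\ge4$. It cannot be dropped, since for $r\le k$ a single hyperedge may be repeated any number of times. It is conjectured in~\cite{GSTZ} that this condition alone suffices, which is known for paths~\cite{GLSZ}. Theorem~\ref{multi} confirms the conjecture for double stars, where $q=2$, but does not settle it in general.

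For simple hypergraphs, one tree has additional extremal examples.

\begin{definition}
For odd $k\ge3$, the \emph{balanced double star} is the tree with $k$ edges that has two adjacent vertices of degree $\frac{k+1}{2}$, called its \emph{centers}. A simple $r$-uniform hypergraph is \emph{two-sided} if its vertex set splits into \emph{blocks} of size $r-1$ and single vertices called \emph{connectors}, so that each hyperedge consists of one block and one connector.
\end{definition}

\begin{theorem}\label{main}
Let $T$ be a tree with $k$ edges and $q$ inner vertices that is not a star, and let $r\ge q(k-1)-1$. Then
\[
\ex_r(n,\B T)\le\frac{n(k-1)}{r+1},
\]
with equality if and only if $r+1$ divides $n$. The hypergraphs attaining this bound are exactly the vertex-disjoint unions of parts of the following kinds:
\begin{enumerate}
\item[\textup{(a)}] a set of $r+1$ vertices carrying $k-1$ hyperedges;
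\item[\textup{(b)}] only if $T$ is the balanced double star, a two-sided hypergraph in which every block lies in $k-1$ hyperedges and every connector lies in $\frac{k-1}{2}$.
\end{enumerate}
\end{theorem}

Since $q(k-1)-1\le(k-1)^2-1=k(k-2)$, this contains the main theorem of~\cite{GSTZ}. The range of $r$ is larger for every tree except the path.

\begin{remark}
The statement in the arXiv version of~\cite{GSTZ} lists the two degrees in (b) in the opposite order. The order given here is the one derived in the proof there, and is the one that yields $\frac{n(k-1)}{r+1}$ hyperedges.
\end{remark}

\section{Proofs of the main results}

Fix a tree $T$ with $k$ edges and $q$ inner vertices that is not a star. Its inner vertices span a subtree with at least two leaves. Among the leaves of this subtree, let $x$ be one whose degree $s$ in $T$ is smallest. Then $x$ has one inner neighbor $y$, and its other $s-1\ge1$ neighbors are leaves of $T$.

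\begin{claim}\label{root}
We have $s\le\frac{k+1}{2}$, with equality only if $T$ is the balanced double star.
\end{claim}

\begin{proof}
Let $x'$ be another leaf of the subtree. At most one edge contains both $x$ and $x'$, so $2s\le d_T(x)+d_T(x')\le k+1$. Equality forces $x$ and $x'$ to be adjacent and of degree $\frac{k+1}{2}$.
\end{proof}

Let $\h$ be an $r$-uniform multi-hypergraph on $n$ vertices with no Berge copy of $T$. We assume that either $r\ge k+1$, or $r=k$ and $\h$ is simple. This covers both theorems, as $q(k-1)-1\ge 2k-3\ge k$. The next claim lets us ignore the leaves of $T$.

\begin{claim}\label{leaves}
One cannot assign distinct vertices of $\h$ to the inner vertices of $T$, and distinct hyperedges to all edges of $T$, so that the image of each inner vertex lies in the hyperedges assigned to its edges.
\end{claim}

\begin{proof}
Given such an assignment, place the leaves one at a time, each at an unused vertex of the hyperedge assigned to its edge. If $r\ge k+1$, this gives a Berge copy of $T$. If $r=k$ and $\h$ is simple, stop when two leaves remain, so that $k-1$ vertices are in use. The two corresponding hyperedges have an unused vertex each, and their union has at least two, so these leaves can be placed as well.
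\end{proof}

Write $E(v)$ for the set of hyperedges containing a vertex $v$. Put $d(v)=\abs{E(v)}$, and $d_F(v)=\abs{E(v)\cap F}$ for $F\subseteq E(\h)$. Call $v$ \emph{heavy} if $d(v)\ge s$, and \emph{light} otherwise. By Claim~\ref{root}, a light vertex has
\[
d(v)\le s-1\le\frac{k-1}{2}\le k-2.
\]

\begin{definition}
A set $F\subseteq E(\h)$ is \emph{rich} if each of its hyperedges contains at least $q$ vertices $v$ with $d_F(v)\ge k-1$. A union of rich sets is rich, so there is a rich set $M$, possibly empty, that contains all others. Put $N=E(\h)\setminus M$, and call $u$ a \emph{core} vertex if $d_M(u)\ge k-1$.
\end{definition}

\begin{lemma}\label{clusters}
The set $M$ can be partitioned into sets of $k-1$ hyperedges, called \emph{clusters}, so that $E(v)\subseteq S$ whenever a heavy vertex $v$ lies in a hyperedge of a cluster $S$.
\end{lemma}

\begin{proof}
Root $T$ at $x$ and set aside one pendant edge $\ell$ at $x$. We treat the other $k-1$ edges moving away from the root, and we place only inner vertices. If $ab$ is an untreated edge and the parent $a$ has been placed at a core vertex, we can make the following \emph{greedy step}. Give $ab$ any unused hyperedge of $M$ containing that vertex, and if $b$ is inner, place $b$ at any unused core vertex of this hyperedge. Both choices are possible, since at most $k-2$ hyperedges and at most $q-1$ vertices are in use when they are made. Once all $k-1$ edges have been treated,
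\begin{equation}\label{used}
\text{every hyperedge containing the image of $x$ has been used.}
\end{equation}
Otherwise we could give such a hyperedge to $\ell$, contrary to Claim~\ref{leaves}.

First place $x$ at a core vertex $u$ and make $k-1$ greedy steps. As $d(u)\ge k-1$, it follows from~\eqref{used} that the hyperedges used are exactly those of $E(u)$, whichever choices we make. In particular, $\abs{E(u)}=k-1$ and $E(u)\subseteq M$ for every core vertex $u$. Let $u'$ be another core vertex of some $h\in E(u)$, and let $g\in E(u')\setminus\{h\}$. We may begin the steps by giving $h$ to $xy$, placing $y$ at $u'$, and giving $g$ to another edge at $y$. Hence $g\in E(u)$, and so $E(u')=E(u)$. Every hyperedge of $M$ contains a core vertex, so the distinct sets $E(u)$ partition $M$. These are the clusters, and each core vertex $u$ in a hyperedge of a cluster $S$ has $E(u)=S$.

Now let $v$ be a heavy vertex of some $h\in S$, and suppose that $g\in E(v)\setminus S$. Place $x$ at $v$, give $h$ to $xy$, and place $y$ at a core vertex of $h$ other than $v$, which exists as $q\ge2$. The $s-2$ edges at $x$ other than $xy$ and $\ell$ are pendant. Give them distinct hyperedges from $E(v)\setminus\{g,h\}$, and finish by greedy steps. Each step starts at a core vertex of a hyperedge of $S$, so it selects a hyperedge of $S$. Thus $g$ is never used, contradicting~\eqref{used}.
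\end{proof}

Let each non-isolated vertex share one unit of weight equally among its hyperedges. A set $F\subseteq E(\h)$ then receives
\[
w(F)=\sum_{h\in F}\sum_{v\in h}\frac1{d(v)}=\sum_{v:\,d(v)>0}\frac{d_F(v)}{d(v)}.
\]
Summing over $N$ and the clusters $S$, we get
\begin{equation}\label{total}
n\ge w(N)+\sum_S w(S),
\end{equation}
with equality exactly when no vertex is isolated.

\begin{lemma}\label{rest}
If $N$ is non-empty, then $w(N)>\dfrac{r-q+1}{k-2}\abs N$.
\end{lemma}

\begin{proof}
Put $\Phi(F)=\sum_v\min\{d_F(v),k-2\}$. A non-empty set $F\subseteq N$ is not rich, so one of its hyperedges has at least $r-q+1$ vertices with $d_F(v)\le k-2$. Deleting this hyperedge lowers $\Phi$ by at least $r-q+1$. Empty $N$ by such deletions. The last one lowers $\Phi$ by $r>r-q+1$, so $\Phi(N)>(r-q+1)\abs N$.

A vertex $v$ with $d_N(v)>0$ either has $d_N(v)=d(v)$, or also lies in a hyperedge of a cluster. In the latter case it is light by Lemma~\ref{clusters}, so $d(v)\le k-2$. In both cases
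\[
\frac{d_N(v)}{d(v)}\ge\frac{\min\{d_N(v),k-2\}}{k-2}.
\]
Summing over $v$ gives $w(N)\ge\Phi(N)/(k-2)$.
\end{proof}

It remains to find the weight of a cluster. This is where the two theorems differ.

\begin{proof}[Proof of Theorem~\ref{multi}]
When $r\ge k+1$, a Berge copy of the star with $k$ edges exists exactly when some vertex has degree at least $k$, since the leaves can be placed greedily. This settles the star, so let $T$ and $\h$ be as above.

The inequality $r\ge(q-1)(k-1)$ is equivalent to $\frac{r-q+1}{k-2}\ge\frac r{k-1}$. By Lemma~\ref{rest}, $w(N)\ge\frac r{k-1}\abs N$, strictly unless $N$ is empty. By Lemma~\ref{clusters}, all vertices in the hyperedges of a cluster $S$ have degree at most $k-1$, so $w(S)\ge\frac{r}{k-1}\abs S$. Now~\eqref{total} gives $n\ge\frac r{k-1}e(\h)$.

If equality holds, then $N$ is empty and every vertex has degree $k-1$. Each vertex is then heavy and lies in all hyperedges of its cluster, so $\h$ consists of $n/r$ disjoint hyperedges, each taken $k-1$ times. Conversely, this multi-hypergraph has no Berge copy of $T$, as its components have only $k-1$ hyperedges.
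\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\h$ be simple. The inequality $r\ge q(k-1)-1$ is equivalent to $\frac{r-q+1}{k-2}\ge\frac{r+1}{k-1}$. By Lemma~\ref{rest}, $w(N)\ge\frac{r+1}{k-1}\abs N$, strictly unless $N$ is empty. We show that $w(S)\ge r+1$ for every cluster $S$.

Let $X$ be the set of heavy vertices in the hyperedges of $S$. By Lemma~\ref{clusters}, each of them gives its whole unit to $S$. A light vertex gives at least $\frac2{k-1}$ to each hyperedge containing it. Therefore
\[
w(S)\ge\abs X+\frac2{k-1}\sum_{h\in S}\abs{h\setminus X}.
\]
\begin{itemize}
\item If $\abs X\ge r+1$, then $w(S)\ge r+1$. Equality requires that $\abs X=r+1$ and that all hyperedges of $S$ lie in $X$. No other hyperedge meets $X$, so we have a part of kind (a).

\item If $\abs X=r$, then $k\ge4$, since for $k=3$ every vertex of $X$ lies in both hyperedges of $S$, and these are different $r$-sets. At most one hyperedge of $S$ lies in $X$, so $w(S)\ge r+\frac{2(k-2)}{k-1}>r+1$.

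\item If $\abs X\le r-1$, then $w(S)\ge\abs X+2(r-\abs X)\ge r+1$. Equality requires that $\abs X=r-1$ and that each hyperedge of $S$ consists of $X$ and a light vertex of degree exactly $\frac{k-1}2$. Then $s=\frac{k+1}2$, so $T$ is the balanced double star by Claim~\ref{root}.
\end{itemize}
Since $\abs S=k-1$, inequality~\eqref{total} now gives $n\ge\frac{r+1}{k-1}e(\h)$, as required.

If equality holds, then no vertex is isolated, $N$ is empty, and every cluster attains equality in the first or the third case. Those in the first case give parts of kind (a). The others, if there are any, together form a part of kind (b), with their sets $X$ as blocks and their light vertices as connectors.

Conversely, a part of kind (b) with $t$ blocks has $t(k-1)$ hyperedges, hence $2t$ connectors and $t(r+1)$ vertices. So every union described in the theorem has $r+1\mid n$ and exactly $\frac{n(k-1)}{r+1}$ hyperedges. Such a union exists whenever $r+1\mid n$, because an $(r+1)$-set has $r+1\ge k-1$ subsets of size $r$.

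Finally, a Berge copy of $T$ in such a union would lie within one part. A part of kind (a) has too few hyperedges. In a part of kind (b), the connectors have too small a degree to serve as centers of $T$. The two centers share a hyperedge, so they would lie in the same block. All $k$ hyperedges of the copy would then contain this block, which lies in only $k-1$ hyperedges.
\end{proof}

\end{document}
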